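\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\Nat}{\mathbb N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{There is no universal separable Hadamard space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no separable $\CAT(0)$ space contains an isometric copy of every separable $\CAT(0)$ space. The same holds for every upper curvature bound, and the least density of a universal space is exactly $2^{\aleph_0}$. The obstruction is a continuum of two-dimensional $\CAT(-1)$ spaces, each generated by three points, no two of which can be approximately amalgamated over these points. We also show that every bounded separable Hadamard space embeds in the closed convex hull of three points. It follows that one such hull has Lipschitz maps onto all of these spaces, which answers a question of Basso, Krifka and Soultanis.
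\end{abstract}
\maketitle

\section{Introduction}

Fr\'echet asked whether some separable metric space contains an isometric copy of every separable metric space, and Urysohn \cite{U} constructed one. Among Banach spaces, $C[0,1]$ and the Gurari\u{\i} space play this role. The corresponding problem in nonpositive curvature is the following: \emph{is there a separable Hadamard space into which every separable Hadamard space embeds isometrically?} Here a Hadamard space is a complete $\CAT(0)$ space. A positive answer looks plausible, since Reshetnyak's gluing theorem amalgamates Hadamard spaces over closed convex subsets. The negative results we know of concern other questions. Eskenazis, Mendel and Naor \cite{EMN} proved that some metric spaces embed coarsely into no $\CAT(0)$ space. Tent \cite{T} proved that no $\delta$-hyperbolic space, $\delta>0$, is both universal and homogeneous for finite $\delta$-hyperbolic spaces. To our knowledge the problem above had not been settled.

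Our approach comes from Banach space theory. C\'uth, de Rancourt and Doucha \cite[Section 9]{CRD} showed that universality forces a weak form of amalgamation, which they call guarded amalgamation. When the latter fails, they build a binary tree of extensions of one finite-dimensional space in which siblings cannot be amalgamated, even approximately. The branches then give uncountably many copies of the root that are far apart in any common extension, contradicting separability. This is a metric counterpart of B.~H.~Neumann's proof that there is no universal countable group \cite{N}.

For such a tree to exist in nonpositive curvature, finitely many points must be able to carry infinitely much information at a fixed scale. This is related to Gromov's question whether compact subsets of Hadamard spaces have compact closed convex hulls \cite[6.B$_1$(f)]{Gr}. Goodwin \cite{Go} recently answered it negatively, using the Euclidean cone over a $\CAT(1)$ graph. Lytchak \cite{L} simplified the example; in his version the hull of three points contains a neighborhood of the tip of the cone.

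In this paper we combine these two lines of work. We
\begin{enumerate}
\item build a tree of pairwise incompatible hulls of three points (Theorem~\ref{thm:family});
\item deduce that there is no universal separable $\CAT(\kappa)$ space, for any real $\kappa$ (Theorem~\ref{thm:density});
\item show that the hull of three points can contain any given bounded separable Hadamard space (Theorem~\ref{thm:hull}), whereas the examples of \cite{Go,L} are cones over graphs.
\end{enumerate}

Part~1 treats the first two items and begins with the statements of all results. Part~2 treats the third item and its application to a question from \cite{BKS}. The graph of Section~\ref{sec:graph} is a variant of those of Goodwin and Lytchak, and we claim no novelty for it. We prove what we need about it because we use it in a form that survives passing to quotients.

\section{Notation and Preliminaries}

We put $\Nat=\{1,2,\dots\}$. Embeddings are isometric, and $\cconv A$ is the closed convex hull of $A$. The \emph{density} of a metric space is the least cardinality of a dense subset.

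\subsection{Curvature bounds}
A \emph{Busemann space} is a geodesic space in which $t\mapsto d(\gamma(t),\gamma'(t))$ is convex for all constant speed geodesics $\gamma,\gamma'$. We use the following facts from \cite{BH}.
\begin{enumerate}
\item[(F1)] $\CAT(0)$ spaces are Busemann spaces, and their local geodesics are geodesics. The nearest point projection onto a complete convex subset is $1$-Lipschitz (II.2.2, II.1.4, II.2.4).
\item[(F2)] Gluing $\CAT(\kappa)$ spaces along a common complete convex subset gives a $\CAT(\kappa)$ space, in which the pieces are embedded (Reshetnyak; II.11.1, II.11.3).
\item[(F3)] A complete, simply connected, locally $\CAT(0)$ length space is $\CAT(0)$ (Cartan--Hadamard; II.4.1).
\item[(F4)] Ultralimits of $\CAT(0)$ spaces are Hadamard spaces, and completions of $\CAT(\kappa)$ spaces are $\CAT(\kappa)$ (II.3.10, II.3.11).
\end{enumerate}

\subsection{Graphs and cones}
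A \emph{circle} in a metric graph is a simple closed curve. An \emph{admissible graph} is a connected, locally finite, complete metric graph in which every circle has length at least $2\pi$. It is $\CAT(1)$, because a geodesic triangle of perimeter less than $2\pi$ contains no circle and is therefore a tripod. A \emph{short arc} is a simple compact arc of length less than $\pi$. In an admissible graph every short arc is a geodesic.

For $\kappa\in\{0,-1\}$ and a metric space $L$, let $C_\kappa L$ be the $\kappa$-cone over $L$, with tip $o$. The distance between its points $(r,x)$ and $(r',y)$ is that of two points of the Euclidean or hyperbolic plane at distances $r,r'$ from the origin, seen under the angle $\min\{\pi,d(x,y)\}$. If $L$ is $\CAT(1)$, then $C_\kappa L$ is $\CAT(\kappa)$, and it is complete when $L$ is \cite[II.3.14, I.5.9]{BH}.

Let $\Gamma$ be admissible. The cone over a short arc $I\subseteq\Gamma$ is called a \emph{sector}. It is a convex subset of $C_\kappa\Gamma$, isometric to a sector of the model plane.

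Write $[t,x]$ for the point $(r,x)$, where $t=r$ if $\kappa=0$ and $t=\tanh r$ if $\kappa=-1$. With $t$ as polar radius, geodesics in a sector are straight segments; for $\kappa=-1$ this is the Klein model. Hence, if $I$ has ends $x,y$, midpoint $m$ and length $\sigma$, then
\begin{gather}
[t\cos(\sigma/2),m]\text{ lies on the segment from }[t,x]\text{ to }[t,y],\label{eq:mid}\\
[s,z]\in\operatorname{conv}\{o,[t,x],[t,y]\}\quad\text{for }z\in I,\ s\le t\cos(\sigma/2).\label{eq:tri}
\end{gather}

\begin{definition}
A subset of $C_\kappa\Gamma$ is \emph{sector-convex} if it is closed and meets every sector in a convex set.
\end{definition}

Unlike convexity, this property pulls back along continuous maps that are isometric on each sector: the preimage of a closed convex subset of a $\CAT(0)$ space is sector-convex.

\part{Non-existence of universal spaces}

\section{Definitions and presentation of the results}

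Our first result gives a family of small, low-dimensional spaces, almost all of which are missed by any given separable space.

\begin{theorem}\label{thm:family}
Let $\kappa\in\{0,-1\}$ and $r>0$. There are complete separable $\CAT(\kappa)$ spaces $X_\alpha$, $\alpha\subseteq\Nat$, with the following properties.
\begin{enumerate}
\item Each $X_\alpha$ has Hausdorff dimension $2$ and diameter at most $2r$, and is the closed convex hull of three points.
\item If $Z$ is a Busemann space of density at most $\lambda$, where $\lambda$ is infinite, then $X_\alpha$ embeds into $Z$ for at most $\lambda$ many $\alpha$.
\end{enumerate}
\end{theorem}

This answers the question of the introduction in a sharp form.

\begin{theorem}\label{thm:density}
For every real $\kappa$, the least density of a $\CAT(\kappa)$ space into which all separable $\CAT(\kappa)$ spaces embed is $2^{\aleph_0}$. For $\kappa>0$ this density is already needed to contain all locally finite $\CAT(\kappa)$ graphs.
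\end{theorem}

The proofs rest on the following notion.

\begin{definition}
A \emph{marked space} is a metric space $X$ with three distinguished points $x_1,x_2,x_3$. Marked spaces $X,X'$ are \emph{$\varepsilon$-amalgamable} if there are embeddings $\iota,\iota'$ of $X,X'$ into one Busemann space such that $d(\iota x_i,\iota'x'_i)<\varepsilon$ for $i=1,2,3$.
\end{definition}

The next lemma is the counting step of the argument of \cite{CRD}.

\begin{lemma}\label{lem:count}
Consider a family of marked spaces, no two of which are $\varepsilon$-amalgamable. A Busemann space $Z$ of density at most $\lambda\ge\aleph_0$ contains copies of at most $\lambda$ members of the family.
\end{lemma}

\begin{proof}
Choose an embedding for each member that has one. The images of the marked triples are pairwise at distance at least $\varepsilon$ in $Z^3$ with the maximum metric, and $Z^3$ has density at most $\lambda$.
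\end{proof}

Our second main result is an analogue of the theorem of Higman, Neumann and Neumann that every countable group embeds in a two-generator group \cite{HNN}.

\begin{theorem}\label{thm:hull}
Every separable Hadamard space $Y$ embeds into a separable Hadamard space containing three geodesic rays $c_1,c_2,c_3$ such that each bounded subset of $Y$ lies in $\cconv\{c_1(t),c_2(t),c_3(t)\}$ for all large $t$. In particular, if $Y$ is bounded, it embeds into the closed convex hull of three points.
\end{theorem}

For instance, the hull of three points can contain the unit ball of $\ell_2$. Theorem~\ref{thm:hull} also shows that a universal object does exist when embeddings are replaced by Lipschitz surjections.

\begin{corollary}\label{cor:proj}
There is a Hadamard space $X$ which is the closed convex hull of three points and admits a Lipschitz map onto every nonempty bounded separable complete geodesic space.
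\end{corollary}

For each $n$, Basso, Krifka and Soultanis \cite[Section 1]{BKS} constructed a complete space $X$ with a conical bicombing that is the closed hull of $n$ points and has the following property. Every $n$-point subset $A$ of a Hadamard space lies in the image of a Lipschitz map defined on $X$, and this image is convex. They asked whether $X$ can be taken to be $\CAT(0)$. Corollary~\ref{cor:proj}, applied to $\cconv A$, gives a positive answer for $n\ge3$. For $n\le2$ a point or a segment will do. Our maps do not preserve geodesics, and the question does not require this.

\section{A graph generated by three points}\label{sec:graph}

The following is essentially the theorem of \cite{L}, stated for sector-convex sets.

\begin{proposition}\label{prop:graph}
There are an unbounded admissible graph $\Gamma$, points $a_1,a_2,a_3\in\Gamma$ and a constant $\rho>0$ with the following property. For $\kappa\in\{0,-1\}$, every sector-convex subset of $C_\kappa\Gamma$ containing $[t,a_1],[t,a_2],[t,a_3]$ contains $[s,x]$ for all $x\in\Gamma$ and $s\le\rho t$.
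\end{proposition}

We build $\Gamma$ in \emph{rounds}. A round attaches finitely many new edges of equal length, each joining two distinct points of the graph built before that round.

\begin{lemma}\label{lem:start}
For every $N\in\Nat$ there are $\ell<\pi$ and a finite admissible graph $H$ containing $N$ points at mutual distances at least $2\pi$, such that $H$ arises from three points $a_1,a_2,a_3$ in three rounds with edges of length $\ell$. The first round produces the triangle $a_1a_2a_3$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\pi/(16N)$ and $\ell=\pi-\varepsilon$. The first round gives a circle of length $3\ell\ge2\pi$.

Choose $2N$ consecutive points on it with spacing $2\varepsilon$. They lie in an arc of length less than $\pi/4$, so these points and their antipodes are $2\varepsilon$-separated. In the second round, join each chosen point to its antipode by a chord of length $\ell$. A circle using exactly one chord has length at least $5\ell/2\ge2\pi$. A circle using $k\ge2$ chords has length at least $k(\ell+2\varepsilon)\ge2\pi$. In the resulting graph $H'$, the midpoints $m_1,\dots,m_{2N}$ of the chords are at mutual distances at least $\ell+2\varepsilon=\pi+\varepsilon$.

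In the third round, join $m_{2i-1}$ to $m_{2i}$ for each $i\le N$. A circle using a new edge also contains an arc of $H'$ between two distinct points $m_j$. Its length is therefore at least $\ell+\pi+\varepsilon=2\pi$. A path between the midpoints of two different new edges contains two half-edges and such an arc, so it also has length at least $2\pi$.
\end{proof}

The next lemma is a greedy construction in the manner of Erd\H{o}s and Sachs \cite{ES}. Put
\[
N=4\cdot6^6,\qquad \sigma_j=\frac{20\pi}{25+j}\quad(j\ge0).
\]
Then $\sigma_j<\pi$, $\sum\sigma_j=\infty$ and $\sum\sigma_j^2<\infty$.

\begin{lemma}\label{lem:growth}
There are finite, possibly disconnected, metric graphs $G_0\subseteq G_1\subseteq\cdots$ without circles shorter than $2\pi$, and nonempty finite sets $V_j\subseteq G_j$, such that:
\begin{enumerate}
\item $G_0=V_0$ consists of $N$ points;
\item $G_{j+1}$ arises from $G_j$ by a round of edges of length $\sigma_j$ with ends in $V_j$, at most four at each point;
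\item $V_{j+1}$ is the set of midpoints of these edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We ensure by induction that $|V_j|\ge N(3/2)^j$. Given $G_j$, call a point of $V_j$ \emph{free} if it is an end of fewer than four new edges. As long as there are two free points at distance at least $2\pi$ (possibly infinite) in the current graph, join them by an edge of length $\sigma_j$. This creates no circle shorter than $2\pi$, and the process stops.

Regard $V_0\cup\dots\cup V_j$ as the vertex set of the resulting graph. All degrees are at most $6$, and all edges have length at least $\sigma_j/2$. So a path of length less than $2\pi$ has fewer than $4\pi/\sigma_j=5+j/5$ edges. Since $(3/2)^5>6$, the number of vertices at distance less than $2\pi$ from a given vertex is at most
\[
6^{6+j/5}\le6^6(3/2)^j\le|V_j|/4 .
\]
The remaining free points are at mutual distances less than $2\pi$, so there are at most $|V_j|/4$ of them. Hence at least $\frac12\cdot4\cdot\frac34|V_j|=\frac32|V_j|$ edges were added.
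\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Let $\Gamma$ be the union of $H$ and $G=\bigcup_jG_j$, where $V_0$ is identified with the $N$ points given by Lemma~\ref{lem:start}. It is connected and locally finite. A circle contained in neither $H$ nor $G$ contains an arc of $H$ between distinct points of $V_0$. So all circles have length at least $2\pi$.

A path from $H$ to an edge of $G_{j+1}\setminus G_j$ crosses a half-edge of length $\sigma_i/2$ for every $i<j$. As $\sum\sigma_i=\infty$, the graph $\Gamma$ is unbounded and its bounded subsets meet only finitely many edges. Thus $\Gamma$ is complete, and hence admissible.

Put $\theta=\cos(\ell/2)$ and $\rho=\theta^3\prod_j\cos(\sigma_j/2)$. This is positive because $\sum\sigma_j^2<\infty$. Let $S$ be sector-convex and contain the points $[t,a_i]$.

By \eqref{eq:mid}, $S$ contains $[\theta t,b]$ for the midpoint $b$ of each side of the triangle $a_1a_2a_3$. Each $a_i$ is the midpoint of an arc of length $\ell$ between two such points, so $[\theta^2t,a_i]\in S$. Iterating, and using that $S$ is closed, we get $o\in S$.

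Now apply \eqref{eq:tri} round by round. If $S$ contains $[s,x]$ for all $x$ in the graph built so far and all $s\le t'$, then after a round with edges of length $\sigma$ the same holds with $t'\cos(\sigma/2)$ in place of $t'$. The product of all these factors is $\rho$.
\end{proof}

From now on $\Gamma$, $a_i$ and $\rho$ are fixed. Since $\Gamma$ is unbounded, we may also fix points $v_1,v_2,\ldots\in\Gamma$ at mutual distances at least $2\pi$. We regard them as vertices.

\section{A tree of incompatible quotients}

\begin{lemma}\label{lem:quot}
Partition $\{v_n:n\in\Nat\}$ into finite classes, and let $\Gamma'$ be the graph obtained from $\Gamma$ by collapsing each class to a point. Then $\Gamma'$ is admissible, and distinct classes are at distance at least $2\pi$ in $\Gamma'$. The induced map $C_\kappa\Gamma\to C_\kappa\Gamma'$ is $1$-Lipschitz and isometric on each sector.
\end{lemma}

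\begin{proof}
A path in $\Gamma'$ between distinct classes contains the image of a path in $\Gamma$ between two distinct points $v_n$. So does every circle in $\Gamma'$ that is not the image of a circle in $\Gamma$. Both therefore have length at least $2\pi$.

The graph $\Gamma'$ is connected and locally finite. A closed ball of radius $1$ in it contains at most one class, so it lies in the image of finitely many compact balls of $\Gamma$. Thus $\Gamma'$ is complete.

The quotient map does not increase distances. It is injective on each short arc, and so maps it onto a short arc of the same length. The last assertion follows.
\end{proof}

For $\alpha\subseteq\Nat$, let $\Gamma_\alpha$ be obtained from $\Gamma$ by identifying $v_{2n-1}$ with $v_{2n}$ for every $n\in\alpha$. Fix $\kappa\in\{0,-1\}$ and $r>0$, and let $q_\alpha\colon C_\kappa\Gamma\to C_\kappa\Gamma_\alpha$ be the induced map. Put $x_i=(r,a_i)$ and
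\[
X_\alpha=\cconv\{q_\alpha x_1,q_\alpha x_2,q_\alpha x_3\}\subseteq C_\kappa\Gamma_\alpha ,
\]
marked by these three points. Write $x_i=[t,a_i]$, and let $\varepsilon>0$ be the distance from $o$ to the points $[\rho t,x]$, $x\in\Gamma$. It does not depend on $\alpha$.

\begin{proposition}\label{prop:incompatible}
If $\alpha\ne\beta$, then $X_\alpha$ and $X_\beta$ are not $\varepsilon$-amalgamable.
\end{proposition}

\begin{proof}
Let $\iota_\alpha,\iota_\beta$ embed $X_\alpha,X_\beta$ into a Busemann space. Put
\[
\delta=\max_id(\iota_\alpha q_\alpha x_i,\iota_\beta q_\beta x_i).
\]
Let $S$ be the set of $x\in C_\kappa\Gamma$ such that
\[
q_\alpha x\in X_\alpha,\qquad q_\beta x\in X_\beta,\qquad d(\iota_\alpha q_\alpha x,\iota_\beta q_\beta x)\le\delta .
\]
It is closed and contains the $x_i$.

Suppose that $x,y\in S$ lie in one sector. By Lemma~\ref{lem:quot}, $q_\alpha$ and $q_\beta$ map the segment from $x$ to $y$ onto geodesics, and these lie in the convex sets $X_\alpha$ and $X_\beta$. The distance between their images in the Busemann space is a convex function, which is at most $\delta$ at both ends. So the segment lies in $S$, and $S$ is sector-convex.

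By symmetry assume that there is $n\in\alpha\setminus\beta$. Proposition~\ref{prop:graph} shows that $u=[\rho t,v_{2n-1}]$ and $w=[\rho t,v_{2n}]$ belong to $S$. We have $q_\alpha u=q_\alpha w$. In $\Gamma_\beta$ the points $v_{2n-1},v_{2n}$ are at distance at least $2\pi$, so $d(q_\beta u,q_\beta w)=2\varepsilon$. Therefore
\[
2\varepsilon\le d(\iota_\beta q_\beta u,\iota_\alpha q_\alpha u)+d(\iota_\alpha q_\alpha w,\iota_\beta q_\beta w)\le2\delta .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:guard}
No finite set can serve as a guard for this family, in the sense of \cite{CRD}. Let $F\subseteq C_\kappa\Gamma$ be finite. A path of length less than $\pi$ in $\Gamma_\alpha$ starting at the image of $x\in\Gamma$ uses at most one identification. That identification involves a point $v_n$ within distance $\pi$ of $x$, and there is at most one such point. Hence the distances in $q_\alpha(F)$ depend only on $\alpha\cap\{1,\dots,n_F\}$, for some $n_F$. Two of our cones can thus agree exactly on any prescribed finite set and still fail to be $\varepsilon$-amalgamable over the three marked points.
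\end{remark}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
The space $X_\alpha$ is a closed convex subset of the ball of radius $r$ about the tip of a complete $\CAT(\kappa)$ cone. This cone is a countable union of planar sectors. The set $q_\alpha^{-1}(X_\alpha)$ is sector-convex, so by Proposition~\ref{prop:graph} the space $X_\alpha$ contains a neighborhood of the tip. This gives separability and (1). Assertion (2) follows from Proposition~\ref{prop:incompatible} and Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By scaling we may assume that $\kappa\in\{-1,0,1\}$. For $\kappa\le0$, a $\CAT(\kappa)$ space is a Busemann space, so the lower bound follows from Theorem~\ref{thm:family}.

Let $\kappa=1$, and let $L$ be a $\CAT(1)$ space of density $\lambda$ into which every $\Gamma_\alpha$ embeds. Then $C_0L$ is a $\CAT(0)$ space of density $\lambda$ into which every $C_0\Gamma_\alpha$ embeds. Theorem~\ref{thm:family}, with the Euclidean family, gives $\lambda\ge2^{\aleph_0}$.

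For the upper bound, note that there are at most $2^{\aleph_0}$ complete separable $\CAT(\kappa)$ spaces up to isometry. Choose a base point in each and glue them all at these points. By (F2) the result is $\CAT(\kappa)$, and its density is at most $2^{\aleph_0}$. By (F4) it contains every separable $\CAT(\kappa)$ space.
\end{proof}

\part{Spaces contained in the hull of three points}

We now identify the rays over the points $v_n$ with geodesics in a given space. This is not a gluing along a convex subset, since such a gluing would keep the cone convex and the hull could never leave it. We therefore verify the curvature bound locally.

\section{Attaching the cone to a Hadamard space}

Let $Y$ be a separable Hadamard space. Fix $y_0\in Y$ and a dense sequence $(y_n)_{n\in\Nat}$. Let $Y'$ be the Hadamard space obtained by attaching to $Y$, at $y_0$, a segment of length $1$ with free end $p$. Let $\gamma_n\colon[0,\ell_n]\to Y'$ be the unit speed geodesic from $p$ to $y_n$, so that $\ell_n=1+d(y_0,y_n)$. All the $\gamma_n$ agree on $[0,1]$.

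Put $C=C_0\Gamma$. For $M\in\Nat$, let $Z_M$ be the quotient of $Y'\sqcup C$ by the identifications
\[
\gamma_n(s)\sim(s,v_n)\qquad(n\le M,\ 0\le s\le\ell_n).
\]
We give $Z_M$ the quotient pseudometric, defined as the infimum of lengths of chains \cite[I.5.19]{BH}.

\begin{lemma}\label{lem:zip}
$Z_M$ is a Hadamard space. The map $Y'\to Z_M$ is an embedding, and the map $C\to Z_M$ is $1$-Lipschitz and isometric on each sector.
\end{lemma}

\begin{proof}
\emph{Step 1: local structure.}
The equivalence classes with more than one point are $\{p,o\}$ and the sets
\[
\{y\}\cup\{(s,v_n):n\in J\},
\]
where $y\ne p$, $s=d(p,y)$, and $J\ne\varnothing$ is the set of $n\le M$ such that $\gamma_n$ passes through $y$.

Fix a class $z$, and let $U$ be the union of the closed $\eta$-balls about its points. For small $\eta$ the set $U$ is a union of classes, and equivalent points of $U$ are at the same distance from $z$. Indeed, there are only finitely many glued segments. We take $\eta$ so small that $U$ misses those not meeting $z$, and along the others the identifications are isometric.

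It follows that a chain of length less than $\eta$ starting at $z$ stays in $U$. So the quotient pseudometric is a length metric, and the ball of radius $\eta/3$ about $z$ can be computed in $U/{\sim}$. There are three cases.
\begin{itemize}
\item If $z$ is a single point, then $U/{\sim}$ is a ball of $Y'$ or of $C$.
\item If $z=\{y\}\cup\{(s,v_n):n\in J\}$, take $\eta<s/2$, so that the balls about the points $(s,v_n)$ are disjoint. Then $U/{\sim}$ arises from a ball of $Y'$ by attaching these balls one at a time, each along a geodesic segment. By (F2) it is $\CAT(0)$, and each of the balls is embedded in it.
\item If $z=\{p,o\}$, take $\eta<1$. The ball about $p$ is a segment, and it is identified with the initial part of each ray over $v_1,\dots,v_M$. The metric of a cone over a graph is the one obtained by gluing its sectors along their rays. So $U/{\sim}$ is a ball about the tip of $C_0\Gamma'$, where $\Gamma'$ is $\Gamma$ with $v_1,\dots,v_M$ collapsed to one point. By Lemma~\ref{lem:quot} it is $\CAT(0)$.
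\end{itemize}
Thus $Z_M$ is locally $\CAT(0)$.

\emph{Step 2: global structure.}
Let $K$ be the compact image of the glued segments. A Cauchy sequence whose distance to $K$ is not bounded below has a subsequence converging to a point of $K$. A Cauchy sequence that stays at a positive distance from $K$ is eventually a Cauchy sequence in $Y'$ or in $C$. Hence $Z_M$ is complete.

For $\tau\in[0,1]$, contract $Y'$ towards $p$ and $C$ towards $o$ along geodesics, by the factor $\tau$. These maps are $1$-Lipschitz, depend continuously on $\tau$, and respect the identifications. So $Z_M$ is contractible. By (F3) it is a Hadamard space.

\emph{Step 3: the pieces.}
Both maps are $1$-Lipschitz by the definition of the metric. Consider a geodesic segment in $Y'$ or in a sector of $C$. Neither $p$ nor $o$ is an interior point of it, because $p$ is a free end and sectors have angle less than $\pi$. By Step 1, the image of its interior is a local geodesic of $Z_M$. By (F1) and continuity, the image of the whole segment is a geodesic of the same length.
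\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Let $W$ be an ultralimit of the pointed spaces $(Z_M,o)$ along a nonprincipal ultrafilter. It is a Hadamard space by (F4). Lemma~\ref{lem:zip} yields an embedding $\iota\colon Y'\to W$ and a $1$-Lipschitz map $\phi\colon C\to W$ that is isometric on each sector. Since $\gamma_n(\ell_n)\sim(\ell_n,v_n)$ in $Z_M$ for all $M\ge n$, we have
\[
\phi(\ell_n,v_n)=\iota(y_n)\qquad(n\in\Nat).
\]

Define geodesic rays by $c_i(t)=\phi(t,a_i)$, and put $H_t=\cconv\{c_1(t),c_2(t),c_3(t)\}$. The set $\phi^{-1}(H_t)$ is sector-convex. By Proposition~\ref{prop:graph} it contains $(\ell_n,v_n)$ whenever $\ell_n\le\rho t$. So $H_t$ contains $\iota(y_n)$ whenever $d(y_0,y_n)\le\rho t-1$. Being closed, it contains the image of the open ball of radius $\rho t-1$ about $y_0$ in $Y$.

The closed convex hull of the three rays in $W$ is separable, since the iterated midpoints of a countable dense subset of the rays are dense in it. It is the required space.
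\end{proof}

\section{A projectively universal hull}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
Consider the tree whose vertices are the finite sequences $\mathbf s$ of natural numbers, in which $\mathbf s$ is joined to each one-term extension $\mathbf s^\frown n$ by an edge of length $2^{-|\mathbf s|}$. Its completion $T$ is a bounded separable Hadamard space. By Theorem~\ref{thm:hull}, $T$ embeds into a Hadamard space $X$ that is the closed convex hull of three points. The image of $T$ is complete and convex, so by (F1) there is a $1$-Lipschitz map of $X$ onto $T$.

Let $Y$ be a nonempty separable complete geodesic space of diameter at most $D$, where $D>0$. Choose $y_\varnothing\in Y$. Recursively choose points $y_{\mathbf s^\frown n}$, $n\in\Nat$, forming a dense subset of the closed ball of radius $2^{-|\mathbf s|}D$ about $y_{\mathbf s}$. Send $\mathbf s$ to $y_{\mathbf s}$, and send the edges to constant speed geodesics. This map is $D$-Lipschitz and extends to $T$.

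Given $y\in Y$, we can choose successive one-term extensions $\mathbf s_k$, of length $k$, with $d(y,y_{\mathbf s_k})\le2^{-k}D$. They form a Cauchy sequence in $T$ whose limit is mapped to $y$. So the map $T\to Y$ is onto, and so is its composition with the map $X\to T$.
\end{proof}

\section{Open questions}

The methods above leave the following questions undecided.

\begin{question}
Is there a separable Hadamard space containing every compact $\CAT(0)$ space?
\end{question}

The spaces $X_\alpha$ are not compact. The proof of Proposition~\ref{prop:incompatible} uses infinitely many points of the hull at a fixed distance from one another.

\begin{question}
Is there a separable Hadamard space into which every separable Hadamard space admits a bi-Lipschitz embedding?
\end{question}

A map of small distortion moves the midpoint of an edge by a small multiple of its length. Since $\sum\sigma_j=\infty$, these errors are not summable over the rounds, and our argument gives no obstruction.

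\begin{question}
Is there a generic separable Hadamard space, that is, one whose isometry class is comeager among all separable Hadamard spaces?
\end{question}

By analogy with \cite{CRD}, this should amount to guarded amalgamation for the class of all finite subsets of Hadamard spaces. Remark~\ref{rem:guard} rules out guards taken from our cones, but not guards taken from other Hadamard spaces.

\end{document}
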